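\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Eisenstein ideals and cuspidal points on abelian subvarieties of $J_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35}
\keywords{Eisenstein ideals, cuspidal groups, modular units}

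\begin{abstract}
Let $N$ be any positive integer, $\cC_N\subset J_0(N)$ the cuspidal group, and $\m$ an Eisenstein maximal ideal of level $N$. We prove that every Hecke-stable abelian subvariety $A$ with $A[\m]\neq0$ contains a non-zero point of $\cC_N[\m]$. We also compute the dimension of $\cC_N[\m]$ whenever $N$ is square-free or the Galois representation attached to $\m$ is non-trivial. Both proofs rest on a description of the Galois eigenvectors in $J_0(N)[\ell]$ by modular units.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $N$ be a positive integer and let $\T\subset\mathrm{End}(J_0(N))$ be the Hecke ring, generated by the $T_p$ for $p\nmid N$ and the $U_p$ for $p\mid N$. Let $\cC_N\subset J_0(N)$ be the finite group generated by the differences of cusps. A maximal ideal $\m\subset\T$ of residue characteristic $\ell$ is \emph{Eisenstein} if its semisimple Galois representation $\rho_\m$ is a sum of two characters over $\overline\F_\ell$.

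Ribet's conjecture that $\cC_N[\m]\neq0$ for such $\m$ was proved for square-free $N$ by Yoo \cite{Y1}. For other levels, Yoo \cite{Y2} treated the rational Eisenstein ideals with $\ell$ odd and $\ell^2\nmid N$, and Ren \cite{Re} treated odd $N$ with $\ell\nmid6N$; see also \cite{BKM}. A finer question is whether the cuspidal group detects the Eisenstein congruences of each eigenform separately. For the subvariety $A$ of a newform, one asks whether $A[\m]\ne0$ implies $(A\cap\cC_N)[\m]\neq0$. This is known for prime $N$ by Mazur and Emerton \cite{Ma,Em}, and for square-free $N$ and $\ell\nmid6N$ by Agashe and Winters \cite{Ag,AW}. We prove it with no hypothesis on $N$ or $\ell$.

\begin{thm}[Main theorem]\label{main}
Let $A\subset J_0(N)$ be an abelian subvariety over $\Q$ which is stable under $\T$. If $\m$ is an Eisenstein maximal ideal and $A[\m]\neq0$, then $(A\cap\cC_N)[\m]\neq0$.
\end{thm}

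The proof also shows that the primes dividing $\#(A\cap\cC_N)$ depend only on the isogeny class of $A$.

\begin{cor}\label{cor}
Let $A\subset J_0(N)$ be any abelian subvariety over $\Q$. A prime $\ell$ divides $\#(A\cap\cC_N)$ if and only if the Galois module $A[\ell]\otimes\overline\F_\ell$ has a constituent of dimension one.
\end{cor}

In \S\ref{s2} we attach a power series to each point of order $\ell$ over $\Qab$, and in \S\ref{s3} we introduce some modular units. In \S\ref{s4} we compare the two. The outcome is that every Galois eigenvector in $J_0(N)[\ell]\otimes\overline\F_\ell$ is cuspidal, unless $\ell$ is odd and its character is the mod $\ell$ cyclotomic character $\omega$.

In \S\ref{s5} we use this to sharpen the non-vanishing of $\cC_N[\m]$ to a formula for its dimension over $\T/\m$. In the setting of \cite{Y1} the answer is as follows.

\begin{thm}\label{sqfree}
Let $N$ be square-free with $t$ odd prime divisors, and let $\m$ be Eisenstein. Then $\dim\cC_N[\m]=1$, unless $\ell=2$, $t\geq2$ and $U_p-p\in\m$ for all $p\mid N$. In that case the dimension is $t+1$ if every odd prime divisor of $N$ is $1$ modulo $8$, and is $t$ otherwise.
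\end{thm}

For general level, write $N=\ell^nM$ with $\ell\nmid M$, write $\rho_\m=\chi_1\oplus\chi_2$, and let $a_p\in\overline\F_\ell$ be the image of $T_p$ or $U_p$. For $\chi\in\{\chi_1,\chi_2\}$, of conductor $f$ and identified with its Teichm\"uller lift, put
\[
\beta_\chi:=\frac f4\sum_{r,s\bmod f}\bar\chi(rs)\,B_2\Big(\frac{r+s}f\Big),\qquad
b_\chi:=\beta_\chi\prod_{\substack{p\mid M\\ a_p\in\{0,\,p\bar\chi(p)\}}}\big(1-p^2\bar\chi(p)^2\big).
\]
Here $B_2$ is the periodic Bernoulli function, so $\beta_1=1/24$. Let $\delta_\chi=1$ if $b_\chi$ has positive $\ell$-adic valuation, and $\delta_\chi=0$ otherwise. Finally, put
\[
d(\chi):=\begin{cases}n-1+\delta_\chi&\text{if }\ell\nmid f,\\
\delta_\chi&\text{if }\ell\mid f\text{ and }n=2,\\
n-1&\text{if }\ell\mid f\text{ and }n\geq3.\end{cases}
\]

\begin{thm}\label{dim}
Let $\m$ be Eisenstein with $\rho_\m\neq1\oplus1$. (This is automatic for odd $\ell$.)
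\begin{enumerate}
\item Suppose $n\leq1$ or $a_\ell\neq0$. Then $\dim\cC_N[\m]=1$, unless $\ell=2$, $a_2\in\{0,1\}$ and $\delta_{\chi_1}=\delta_{\chi_2}=1$, in which case the dimension is $2$.
\item Suppose $n\geq2$ and $a_\ell=0$. Then $\dim\cC_N[\m]=d(\chi_1)+d(\chi_2)+\varepsilon$. Here $\varepsilon=0$, unless $\rho_\m=1\oplus\omega$ and one of the following holds in $\overline\F_\ell$.
\begin{enumerate}
\item $a_p=p$ for all $p\mid M$, and $p=1$ for some $p\mid M$. Then $\varepsilon=0$ if $n=2$, and $\varepsilon=1$ otherwise.
\item $a_p=p\neq1$ for all $p\mid M$. Then $\varepsilon=-1$ if $n=2$, $\varepsilon=-3$ if $n=4$, and $\varepsilon=-2$ otherwise.
\item $\ell=3$, $n=2$ and $a_p=1\neq p$ for all $p\mid M$. Then $\varepsilon=-1$.
\end{enumerate}
\end{enumerate}
\end{thm}

When the dimension is one, Theorem \ref{main} says that $\cC_N[\m]$ lies on every $A$ with $A[\m]\neq0$. For square-free $N$ and $\ell\nmid6N$, dimension one is essentially known \cite{Oh,RW}. We do not determine the dimension when $\ell=2$, $\rho_\m=1\oplus1$ and $N$ is not square-free; Theorem \ref{main} does hold in that case.

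The main theorem is proved in \S\ref{s6}, which does not depend on \S\ref{s5}. There we handle the character $\omega$ by pairing with the divisor $(0)-(\infty)$, in the spirit of Mazur's winding homomorphism \cite[II.18]{Ma}.

Our method builds on the proof by Najman, Nie, Wei, Zhu and Zou \cite{N+} that the rational torsion of $J_0(N)$ is cuspidal. Their proof uses product expansions modulo $\ell$, the unbounded denominators theorem, the Eichler--Shimura relation and descent of the level by translations, and so does ours. Their theorem covers the trivial character in \S\ref{s4}, for which we include a proof. Our units are combinations of functions of the kind constructed in \cite{GYYY}.

\subsection{Notation}
We write $J=J_0(N)$, with Hecke operators acting by Picard functoriality. Let $G_\Q$ be the absolute Galois group of $\Q$. For $t\in\widehat\Z^\times$, let $\sigma_t$ be the automorphism of $\Qab$ raising roots of unity to the power $t$.

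Let $\F$ be a sufficiently large finite field of characteristic $\ell$, and $\cO$ its ring of Witt vectors. Congruences are modulo $\ell$ unless stated otherwise. A character $\chi:G_\Q\to\F^\times$ is identified with its Teichm\"uller lift and with a primitive Dirichlet character. Its inverse is $\bar\chi$, and its conductor $f$ is not divisible by $\ell^2$. A superscript $\chi$ denotes the $\chi$-eigenspace. We put
\[
\alpha_p=\chi(p),\quad\theta_p=p\bar\chi(p),\quad
\gamma^+_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right),\quad
\gamma^-_c=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right),\quad
\mathbf e(z)=e^{2\pi iz},\quad q=\mathbf e(z).
\]

\section{The cuspidal group}\label{s2}
Let $\cF$ be the field of modular functions for congruence subgroups with Fourier coefficients in $\Qab$. By \cite[Ch.~6]{Sh}, it is stable under $\GL_2^+(\Q)$, and the action of $\SL_2(\Z)$ extends to $\GL_2(\widehat\Z)$, with $\mathrm{diag}(1,t)$ acting as $\sigma_t$ on coefficients. Put
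\[
\cM:=\cF^\times\eta^{\Z}/(\Qab)^\times,
\]
where $\eta$ is Dedekind's function. We write this torsion-free group additively, and represent its elements by functions with leading coefficient $1$. The group $G_\Q$ acts on it, and so does $\GL_2^+(\Q)$, by the slash operator with constants discarded. We use the operators
\[
V_rg(z)=g(rz),\qquad Sg=g\big|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\qquad U_pg(z)=\prod_{b=0}^{p-1}g\Big(\frac{z+b}p\Big),
\]
and note that $SV_r=V_r^{-1}S$. An element of $\cM$, $\cM\otimes\cO$ or $\cM\otimes\F$ \emph{has level $D$} if it is fixed by $\Gamma_0(D)$.

Let $\cM_N\subset\cM$ consist of the functions on $X_0(N)$, and $\cU_N\subset\cM_N$ of the modular units. Write $[u]$ for the class in $\cM_N\otimes\Q/\Z$ of $u\in\cM_N\otimes\Q$. Sending $[u]$ to the class of $\mathrm{div}(u)$ identifies
\[
J(\Qab)_{\rm tors}=\{[u]:\mathrm{div}(u)\text{ is integral}\},\qquad
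\cC_N=J(\Qab)_{\rm tors}\cap\cE,\quad\text{where }\cE:=\cU_N\otimes\Q/\Z.
\]
The Hecke operators become $U_p$ for $p\mid N$ and $T_p=U_p+V_p$ for $p\nmid N$.

Let $\Xi$ be the kernel of $\cM_N\otimes\Q/\Z\to\cM\otimes\Q/\Z$. Its elements are the classes of those $h\in\cF^\times$ which transform under $\Gamma_0(N)$ by a character. By Kummer theory, $\Xi$ is the group of continuous even characters of the closure $\widehat\Gamma$ of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$.

\begin{lem}\label{xi}
\begin{enumerate}
\item A continuous character of $\widehat\Gamma$ which is trivial on $\gamma_1^+$ and $\gamma_N^-$ is a Dirichlet character modulo $N$, evaluated at the lower right entry. This applies to all elements of $\Xi\cap J$. On the Dirichlet characters in $\Xi$, the operators $\sigma_t$, $U_p$, $T_p$ act as $t$, $p$, $p+1$.
\item We have $(\Xi\otimes\cO)^\chi=0$ unless $\chi\in\{1,\omega\}$. For odd $\ell$, we have $(\Xi\otimes\cO)^\omega=\mathrm{Hom}((\Z/N\Z)^\times,\mu_\ell)\otimes\F$.
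\end{enumerate}
\end{lem}
\begin{proof}
The matrices $\gamma_b^+$ and $\gamma^-_{Nc}$ with $b,c\in\widehat\Z$ topologically generate the closure of $\Gamma_1(N)$. Together with the diagonal matrices they generate $\widehat\Gamma$. If $h$ has integral order at the cusps $\infty$ and $0$, then its character is trivial on $\gamma_1^+$ and $\gamma_N^-$. The Hecke action is as stated because the Hecke correspondences commute with the diamond operators.

Let $\xi$ be a continuous character of $\widehat\Gamma$. The elements $a^2-1$ with $a\in\widehat\Z^\times$ generate $24\widehat\Z$, so conjugation by diagonal matrices shows that $\xi^{24}$ is trivial on the $\gamma_b^+$ and $\gamma^-_{Nc}$. For $\xi\in\Xi$, the action of $\GL_2(\widehat\Z)$ gives
\[
(\sigma_t\xi)\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\xi\left(\begin{smallmatrix}a&b/t\\ct&d\end{smallmatrix}\right)^t.
\]
Hence $\sigma_t\xi=\xi$ on the two unipotent subgroups, and $\sigma_t\xi=\xi^t$ on the diagonal one. The remaining assertions follow, since the $t-\omega(t)$ generate $\ell\cO$.
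\end{proof}

We recall that an eta product $\prod_{m\mid N}\eta(mz)^{r_m}$ of integral weight $k$ transforms by a continuous character of $\widehat\Gamma$, with
\begin{equation}\label{eta}
\gamma_1^+\mapsto\mathbf e\Big(\sum\frac{mr_m}{24}\Big),\qquad
\gamma_N^-\mapsto\mathbf e\Big(-\sum\frac{Nr_m}{24m}\Big).
\end{equation}
If both values are $1$, the character is the Kronecker symbol of $(-1)^k\prod m^{r_m}$ \cite[Theorem 1.64]{On}.

\begin{lem}\label{rat}
If $\xi\in\Xi$ is fixed by $G_\Q$ and trivial on the elements of finite order of $\Gamma_0(N)$, then $\xi$ is the class of an eta product of weight $0$. In particular, $\xi\in\cE$.
\end{lem}
\begin{proof}
By the previous proof, $\xi$ is quadratic on diagonal matrices. So is the character of any eta product of integral weight. Indeed, in weight $0$ this character is Galois invariant, and the character of $\eta^2$ extends to $\SL_2(\widehat\Z)$, where a diagonal matrix is conjugate to its inverse.

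We first match $\xi$ on the unipotent subgroups. There it is determined by the pairs $(\xi(\gamma_1^+),\xi(\gamma^-_{p^\nu}))$ for $p=2,3$, where $\nu=v_p(N)$ and the matrices lie in the $p$-component of $\widehat\Gamma$. By \eqref{eta}, each pair is realized by an eta product whose other pair is trivial:
\begin{itemize}
\item If $\nu=0$, then $\gamma_1^-$ is conjugate to $\gamma^+_{-1}$, and $\SL_2(\Z)^{\rm ab}\simeq\Z/12\Z$. Powers of $\eta^6$ or $\eta^8$ suffice.
\item If $p=3$ and $\nu\geq1$, the pairs of $\eta(z)^8$ and $\eta(3^\nu z)^8$ generate $\mu_3^2$.
\item If $p=2$ and $\nu\geq2$, those of $\eta(z)\eta(2z)$ and $\eta(2^{\nu-1}z)\eta(2^\nu z)$ generate $\mu_8^2$.
\item If $p=2$ and $\nu=1$, then $\gamma_1^+\gamma^-_{-2}$ has order $4$, so the ratio of the two entries lies in $\mu_4$. Such pairs are generated by those of $\eta(z)\eta(2z)$ and $\eta^6$.
\end{itemize}
What remains is a quadratic Dirichlet character modulo $N$. These are generated by the characters of $\eta(z)^{3p}/\eta(pz)^3$ for odd $p\mid N$, of $\vartheta(z)^2$ if $4\mid N$, and of $\vartheta(z)\vartheta(2z)$ if $8\mid N$, where $\vartheta(z)=\eta(2z)^5\eta(z)^{-2}\eta(4z)^{-2}$. So $\xi$ is the character of an eta product of some weight $k$.

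This product does not vanish on the upper half plane, so $k$ is divisible by the order of every torsion element of $\Gamma_0(N)$. Thus $k$ is even. Also $3\mid k$, unless $N$ is divisible by $9$ or by a prime $p\equiv2\bmod 3$; and $4\mid k$, unless $N$ is divisible by $4$ or by a prime $p\equiv3\bmod4$. In these four cases, respectively,
\[
\eta(3z)^8,\qquad\eta(z)^8\eta(pz)^8,\qquad\eta(2z)^{12},\qquad\eta(z)^6\eta(pz)^6
\]
have trivial character and weights $4,8,6,6$. Using them and $\eta^{24}$, we can make $k=0$.
\end{proof}

Next, let $\cW$ be the union of the groups $1+q^{1/d}\cO_K[[q^{1/d}]]$ over all $d\geq1$ and all abelian number fields $K$. If $(c_i)$ is a $\Z$-basis of $\cO_K$, an element of such a group is uniquely an infinite product of powers of the $1+c_iq^{m/d}$. So a non-zero element of $\cW\otimes\F$ has a \emph{leading term} $aq^r$, with $0\neq a\in\cO_K\otimes\F$, which is independent of $K$ and $d$. For fixed $K$ and $d$, the resulting filtration is complete.

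Let $\cH\subset\cM\otimes\F$ be spanned by the functions whose order at each point of the upper half plane is divisible by $\ell$. It is stable under $\GL_2^+(\Q)$. A point $x=[g/\ell]$ of $J(\Qab)[\ell]$ has an image $\bar x:=g\otimes1$ in $\cH$.

\begin{prop}\label{exp}
There is an injective linear map $\cH\to\cW\otimes\F$ which commutes with $G_\Q$ and with the substitutions $z\mapsto rz+s$. It sends a modular unit or eta product $q^rw$ to $w$. If $x\in J(K)[\ell]$, it sends $\bar x$ into $(1+q\cO_K[[q]])\otimes\F$.
\end{prop}
\begin{proof}
Put $t=q^{1/d}$. The ring $\cO_K[[t]]$ is regular of dimension two, its maximal ideals contain $t$, and its Picard group is that of $\cO_K$. So $\cO_K((t))\otimes\Q$ is a principal ideal domain. By Gauss's lemma, its unit group is $K^\times\times t^\Z\times(1+t\cO_K[[t]])$. Let $B$ be the union of these rings. It contains every element of $\cF$ which is holomorphic on the upper half plane, and $\eta\in B^\times$.

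Suppose all orders of $g\in\cF^\times$ on the upper half plane are divisible by $\ell$. Then $g$ generates the $\ell$th power of a fractional ideal in the coordinate ring of an affine modular curve. Extending this ideal, we get $g=bh^\ell$ with $b\in B^\times$ and $h\in\mathrm{Frac}(B)$. As $B$ is normal, $b$ is unique up to $\ell$th powers. We send $g\eta^k$ to the component of $b\eta^k$ in $\cW$. For $x\in J(K)[\ell]$ we can use the ring $K[Y_0(N)]$, so $d=1$. Only injectivity remains, and we may check it over $\F_\ell$.

Let $g$ be in the kernel, and first assume that it has weight $0$. Multiplying by the $\ell$th power of a polynomial in $j$, we may assume $g$ is holomorphic. Then $g=h^\ell$ with $h\in B$, say with coefficients in $K$. Each conjugate $\sigma h$ is an $\ell$th root of $\sigma g$, so it is a holomorphic modular function for a subgroup of finite index of $\SL_2(\Z)$.

By \cite[Theorem 1.0.1]{CDT}, a form of integral weight for such a subgroup, which is holomorphic on the upper half plane, is meromorphic at the cusps and lies in $\Z[[q^{1/d}]]$, is modular for a congruence subgroup. We apply this to $\mathrm{Tr}_{K/\Q}(ah)$ for $a\in K$, multiplied by an integer and a power of $\eta^{24}$. It follows that $h\in\cF$, as required.

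Now let $g$ have weight $k/2$. By the first case, $g(z)/g(2z)=h^\ell$ with $h\in\cF$. After the substitution $z\mapsto-1/z$, the left side has leading coefficient $2^{k/2}$. Hence $2^{k/2\ell}\in\Qab$. All conjugates of this number are then real, so $\ell\mid k$. Dividing $g$ by $\eta^k$ brings us back to weight $0$.
\end{proof}

From now on we regard $\cH$ as a subspace of $\cW\otimes\F$.

\section{Modular units}\label{s3}
For non-zero $v=(x,y)\in(\Q/\Z)^2$, with $0\leq x<1$, the Siegel function
\[
g_v=q^{B_2(x)/2}\prod_{k\geq0}\big(1-\mathbf e(y)q^{k+x}\big)\prod_{k\geq1}\big(1-\mathbf e(-y)q^{k-x}\big)
\]
lies in $\cF$. Up to roots of unity, $g_v|\gamma=g_{v\gamma}$ for $\gamma\in\SL_2(\Z)$ \cite[Ch.~2]{KL}. Put $e_1:=\eta$, and for $\chi\neq1$ put
\[
e_\chi:=V_f\sum_{(a,b)\in(\Z/f\Z)^2/\pm1}\bar\chi(ab)\,g_{(a/f,\,b/f)}\ \in\cM\otimes\cO.
\]
Let $\zeta_f=\mathbf e(1/f)$. In additive notation, the image of $e_\chi$ in $\cW\otimes\cO$ is in all cases
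\begin{equation}\label{prod}
\sum_{k\geq1}\ \sum_{b\bmod f}\bar\chi(kb)\,\langle1-\zeta_f^bq^k\rangle .
\end{equation}
Let $P_\chi$ be the $\chi$-eigenspace of $(1+q\Z[\zeta_f][[q]])\otimes\F$.

\begin{lem}\label{unit}
Let $e=e_\chi$.
\begin{enumerate}
\item The element $e$ has level $f^2$ and Galois character $\chi$, and $Se=\chi(-1)V_f^{-2}e$.
\item We have $U_pe=(\alpha_p+\theta_p-V_p)e$ if $p\nmid f$, and $U_pe=0$ if $p\mid f$. On series in $q$, we have $U_pV_p=p$, and $U_p$ commutes with $V_m$ for $p\nmid m$.
\item Every element of $P_\chi$ is uniquely a series $\sum_{m\geq1}r_mV_me$ with $r_m\in\F$.
\item If $\ell\mid f$, no non-zero $\F$-linear combination of the $V_me$ with $\ell\nmid m$ is fixed by $z\mapsto z+1/\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The product $ab$ is preserved by the matrices of $\SL_2(\Z)$ which are diagonal modulo $f$, and is negated by $S$. The Galois action is visible in \eqref{prod}.

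(2) The operator $U_p$ sends $\langle1-\zeta q^k\rangle$ to $\langle1-\zeta^pq^k\rangle$ if $p\nmid k$, and to $p\langle1-\zeta q^{k/p}\rangle$ if $p\mid k$. Apply this to \eqref{prod}, using primitivity when $p\mid f$. The resulting identities hold in $\cM\otimes\cO$, since a non-constant power of $q$ is not modular. The last sentence follows from the definitions.

(3) As $\Q(\zeta_f)$ is tamely ramified at $\ell$, the Galois module $\Z[\zeta_f]\otimes\F$ is the regular representation. So its $\chi$-eigenspace is a line. The coefficient of $q$ in $e$ is minus a Gauss sum, which is a unit times the tensor product of the local Gauss sums. Those at $p\neq\ell$ are units. The one at $\ell$ is non-zero because the $\zeta_\ell^b$ with $b\neq0$ form a basis of $\Z[\zeta_\ell]$. Hence this coefficient spans the line, and we may subtract leading terms successively.

(4) Put $\Delta_m=e(z+m/\ell)-e(z)$. For $\ell\nmid m$ these elements are Galois conjugate up to scalars. So if $\Delta_1\neq0$, the $V_m\Delta_m$ have distinct leading exponents, and (4) follows.

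Write $f=\ell f'$ and $\chi=\chi_\ell\chi'$. Up to a unit, \eqref{prod} is
\[
\sum_{k,b,b'}\bar\chi(k)\bar\chi_\ell(b)\bar\chi'(b')\,\langle1-\zeta_\ell^b\zeta_{f'}^{b'}q^k\rangle.
\]
To get $\Delta_1$, replace $\bar\chi_\ell(b)$ by $\bar\chi_\ell(k)c(b/k)$, where $c(b)=\bar\chi_\ell(b-1)-\bar\chi_\ell(b)$. If $c:\F_\ell\to\F$ is not constant, the coefficient of $q$ is non-zero. If it is constant, its value is $c(0)=\pm1$. Since $\prod_b(1-\zeta_\ell^bX)=1-X^\ell$, the leading term is then $q^\ell$ times a unit multiple of the Gauss sum of $\bar\chi'$.
\end{proof}

Define
\[
L_\chi:=\bigoplus_{mf^2\mid N}\cO\cdot V_me_\chi .
\]
Grouping the Siegel functions according to $ab$ shows that an element $u\in L_\chi$ of weight $0$ is a combination of units which transform by characters of $\Gamma_0(N)$. Hence $u\in\cU_N\otimes\cO[1/\ell]$ and $[u]\in(\Xi\otimes\cO)^\chi$.

\begin{lem}\label{ord}
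Let $mf^2\mid N$ and $c\mid N$. The order of $V_me_\chi$ at the cusp $a/c$ of $X_0(N)$ is $\beta_\chi\chi(a)\prod_{p\mid N}\lambda_p(v_p(c),v_p(m))$, where
\[
\lambda_p(i,j)=p^{\max(v_p(N)-2i,\,0)}\times
\begin{cases}\alpha_p^i\,\theta_p^{2\min(i,j)-j}&\text{if }p\nmid f,\\
p^j&\text{if }p\mid f\text{ and }i=j+v_p(f),\\
0&\text{otherwise.}\end{cases}
\]
Moreover, $\beta_\chi\in\cO$ if $\chi\neq1,\omega$, and $\beta_\omega$ has valuation $-1$ if $\ell$ is odd.
\end{lem}
\begin{proof}
Let $o_{a/c}(g)$ be the leading exponent of $g|\gamma$, where $\gamma\in\SL_2(\Z)$ sends $\infty$ to $a/c$. The order on $X_0(N)$ is $o_{a/c}(g)\,N/(N,c^2)$. We have
\[
o_{a/c}(V_kg)=\frac{(k,c)^2}k\,o_{ka/c}(g),\qquad o_{a/c}(g_{(x,y)})=\tfrac12B_2(ax+cy).
\]
By primitivity, $o_{a/c}(V_f^{-1}e_\chi)=\chi(ac)\beta_\chi/f$, and this also holds for $\eta$. With $h=(mf,c)$, the order is therefore
\[
\beta_\chi\,\frac N{(N,c^2)}\,\frac{h^2}{mf^2}\,\chi\Big(\frac{amfc}{h^2}\Big),
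\]
which factors as stated.

For $N=f^2$, the order of $e_\chi$ at $1/f$ is $\beta_\chi$. If $\chi\neq1,\omega$, then $[e_\chi]=0$ by Lemma \ref{xi}, so $\beta_\chi\in\cO$. For odd $\ell$ we have $\ell^2B_2(r/\ell)\equiv r^2$, so $4\ell\beta_\omega\equiv\sum_{r,s\in\F_\ell^\times}(r+s)^2/(rs)=2$.
\end{proof}

For $h\in\cF^\times$, let $\kappa(h)$ be the leading coefficient of $h(-1/z)$ divided by that of $h$. If $x,y\neq0$, then $\kappa(V_rg_{(x,y)})$ is a root of unity. Suppose $h$ transforms by a Dirichlet character $\xi$ and is fixed by $\sigma_t$. Since $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ conjugates $\mathrm{diag}(1,t)$ to $\mathrm{diag}(1,t)\,\mathrm{diag}(t,t^{-1})$, we get
\begin{equation}\label{kappa}
\sigma_t\kappa(h)=\xi(t)^{-1}\kappa(h).
\end{equation}

\begin{lem}\label{wild}
Let $\ell$ be odd. An element of $(\Xi\otimes\cO)^\omega$ lies in $\cE\otimes\cO$ if and only if its conductor divides $\ell^2$. If $\ell^2\mid N$, these elements form the line spanned by $\xi_0:=[e_\omega]$, and $[V_me_\omega]=\xi_0$ whenever $m\ell^2\mid N$.
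\end{lem}
\begin{proof}
At level $\ell^2$, the space $(\Xi\otimes\cO)^\omega$ is a line, and $[e_\omega]\neq0$ because $\beta_\omega\notin\cO$. Also $V_m$ preserves Dirichlet characters. It remains to show that a Dirichlet character $\xi$ of order $\ell$, which is the character of a unit $h$, is unramified outside $\ell$.

If $p\neq\ell$ and $p^2\mid N$, then $U_ph$ transforms under $\Gamma_0(N/p)$ by $\xi^p$. So we may assume that $N$ is square-free away from $\ell$. Then the cusps are defined over $\Q(\mu_{\ell^\infty})$, and so $h$ has coefficients in this field.

The unit $h'=h/\sigma_{-1}h$ has character $\xi^2$ and lies in the minus part of $\cU_N\otimes\Q$. Define $e_\psi$ as above for every primitive complex Dirichlet character $\psi$. Up to scalars, the logarithmic derivatives of the $V_me_\psi$ give the standard basis of the Eisenstein series of weight $2$ \cite[Theorem 4.6.2]{DS}. Hence the minus part of $\cU_N\otimes\mathbb C$ is spanned by the $V_me_\psi$ with $\psi$ odd, and $\kappa(h')$ is a root of unity. If $\sigma_t$ fixes $\mu_{\ell^\infty}$, then \eqref{kappa} shows that $\xi(t)^2$ has order prime to $\ell$. So $\xi(t)=1$.
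\end{proof}

\section{Galois eigenvectors}\label{s4}

\begin{thm}\label{eig}
Let $x\in(J[\ell]\otimes\F)^\chi$. Then $x=[u/\ell]+\xi$, where $u\in L_\chi$ has weight $0$ and $\xi\in(\Xi\otimes\cO)^\chi$. Unless $\ell$ is odd and $\chi=\omega$, we can take $\xi=0$, and so $x\in\cC_N[\ell]\otimes\F$.
\end{thm}
\begin{proof}
We may assume $x\neq0$, so that $\chi$ is unramified outside $N\ell$. Put $e=e_\chi$. By Proposition \ref{exp} and Lemma \ref{unit}, we have $\bar x=Re$ for a formal series $R=\sum r_mV_m$. We view $R$ as a power series in the variables $V_p$. The main point is that it is a polynomial.

\emph{Step 1: the primes $p\nmid N\ell$.} By the Eichler--Shimura relation, $U_p+V_p-\alpha_p-\theta_p$ kills $\bar x$. Write $R=\sum_jR_jV_p^j$. This operator also kills $R_0e$. If $j\geq1$ were minimal with $R_j\neq0$, the term $pR_jV_p^{j-1}e$ could not cancel. So $R$ does not involve $V_p$.

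\emph{Step 2: the primes $p\mid N$ with $p\neq\ell$.} Let $\nu=v_p(N)$. For a Frobenius element $\phi$ and an inertia element $\tau$ at $p$, we claim that
\[
U_p^\nu(U_p-\phi)(U_p-p\phi^{-1})=0,\qquad U_p^\nu(\tau-1)^2=0
\]
on the Tate module of $J$. It suffices to check this on the part belonging to one newform, using \cite[Theorem 3.1]{DDT}. Let $a$ be its $p$th coefficient.
\begin{itemize}
\item If its level is prime to $p$, then $\tau=1$, $\phi+p\phi^{-1}=a$ and $U_p^{\nu}(U_p^2-aU_p+p)=0$.
\item If $p$ exactly divides its level, then $a=\pm1$, $(\tau-1)^2=0$, $\phi+p\phi^{-1}=a(1+p)$ and $U_p^\nu(U_p-a)=0$.
\item If $p^2$ divides its level, then $U_p^\nu=0$.
\end{itemize}
This proves the claim. Hence $Q(U_p)\bar x=0$, where $Q=X^\nu(X-\alpha_p)(X-\theta_p)$ if $p\nmid f$, and $Q=X^\nu$ if $p\mid f$.

As a $U_p$-module, $P_\chi$ is a product of copies of $\F[[V_p]]e$. On this space, an eigenvector of $U_p$ is determined by its eigenvalue and its constant coefficient, because $p\neq0$ in $\F$. So the kernel of $Q(U_p)$ has dimension at most $\deg Q$. By Lemma \ref{unit}(2), it contains $V_p^je$ for all $j<\deg Q$. Therefore $R$ has degree less than $\deg Q$ in $V_p$.

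\emph{Step 3: the prime $\ell$.} Put $V=V_\ell$, $n=v_\ell(N)$ and $v=2v_\ell(f)$, and write $R=\sum_jR_jV^j$. By Steps 1 and 2, there is a $D$ prime to $\ell$ such that $N\mid D\ell^n$ and every $R_je$ lies in $\cH$ and has level $D\ell^v$. Suppose $R_k\neq0$ for some $k>n$, and put
\[
y:=V^{-k}\Big(\bar x-\sum_{j<k}R_jV^je\Big)=\sum_{j\geq k}R_jV^{j-k}e\ \in\cH\cap P_\chi .
\]
Then $y\neq0$, and $V^ky$ has level $D\ell^{k-1+v}$.

For any $D'$, the group $\Gamma_0(D')$ is generated by $\gamma_1^+$ and $\Gamma_0(D')\cap\Gamma^0(\ell)$. (Multiply by $\gamma^-_{D'}$, if necessary, to make the lower right entry prime to $\ell$, and then by a power of $\gamma_1^+$.) So if $y'$ is fixed by $\gamma_1^+$ and $Vy'$ has level $D'\ell$, then $y'$ has level $D'$. By Proposition \ref{exp}, every $V^jy$ with $j\geq0$ is fixed by $\gamma_1^+$. It follows that $Vy$ has level $D\ell^v$.

Suppose first that $\ell\nmid f$. Then both $Vy$ and $y$ have level $D$. The group $\Gamma_0(D)$ and its conjugate by $\mathrm{diag}(\ell,1)$ generate the group of matrices in $\SL_2(\Z[1/\ell])$ which are upper triangular modulo $D$ \cite[II.1.4]{Se}. So $y$ is fixed by all translations by $\Z[1/\ell]$. One of them multiplies the leading coefficient of $y$ by $\zeta_{\ell^2}$. This is impossible in $\Z[\zeta_f]\otimes\Z[\zeta_{\ell^2}]\otimes\F$, since $\ell$ does not divide $\zeta_{\ell^2}-1$.

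Suppose next that $\ell\mid f$. Then $y$ has level $D\ell$. Let $w_\ell$ be the Atkin--Lehner involution at this level. The trace of $w_\ell y$ to level $D$ is $w_\ell y+U_\ell y$, and $U_\ell$ kills $P_\chi$ by Lemma \ref{unit}(2). So $y'=w_\ell y$ has level $D$, and $y=w_\ell y'=Vy'$ is fixed by $z\mapsto z+1/\ell$. Then $R_ke$ is fixed too, contrary to Lemma \ref{unit}(4).

\emph{Step 4: the level.} We now know that $R$ is a finite sum. The Fricke involution $V_NS$ of $J$ is defined over $\Q$, so
\[
V_NS\bar x=\chi(-1)\sum_m r_mV_{N/(mf^2)}e
\]
lies in $P_\chi$. Apply an operator $V_k$ which clears the denominators of the indices. The uniqueness in Lemma \ref{unit}(3) shows that $r_m=0$ unless $mf^2\mid N$.

So $\bar x$ lifts to some $u\in L_\chi$. If $\chi=1$, then $\sum r_m=0$ since $\bar x$ has weight $0$, and we choose $u$ of weight $0$. Then $\xi:=x-[u/\ell]$ lies in $(\Xi\otimes\cO)^\chi$, which is zero for $\chi\neq1,\omega$. Finally, $\xi$ has integral order at every point of $Y_0(N)$, which means that it is trivial on the elements of finite order. If $\chi=1$, Lemma \ref{rat} allows us to absorb $\xi$ into $[u/\ell]$.
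\end{proof}

\section{The kernel of an Eisenstein ideal}\label{s5}
In this section we use the non-vanishing of $\cC_N[\m]$, which is proved independently in \S\ref{s6}. We keep the notation of Theorem \ref{dim}, and put $V=V_\ell$. An \emph{eigenvector} now means a vector on which the Hecke operators act by the $a_p$. Let $X_\chi$ be the space of eigenvectors in $(\cC_N[\ell]\otimes\F)^\chi$.

Since $\chi_1\chi_2=\omega$, we have $\chi_1\neq\chi_2$ unless $\rho_\m=1\oplus1$. If $\chi_1\ne\chi_2$, then
\begin{equation}\label{sum}
\dim\cC_N[\m]=\dim X_{\chi_1}+\dim X_{\chi_2}.
\end{equation}
Indeed, the Galois action on $\cC_N[\m]\otimes_{\T/\m}\F$ is abelian, and $(\sigma-\chi_1(\sigma))(\sigma-\chi_2(\sigma))=0$ by the Eichler--Shimura relation. The $\sigma$ with $\chi_1(\sigma)\neq\chi_2(\sigma)$ generate $G_\Q$, and act as scalars on the two generalized eigenspaces.

By Theorem \ref{eig}, the map $x\mapsto\bar x$ sends $X_\chi$ to eigenvectors in $L_\chi/\ell$. Its kernel consists of Dirichlet characters. We describe these eigenvectors and their divisors.

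When it is non-zero, $L_\chi/\ell$ is the tensor product over $p\mid N$ of the spaces of polynomials in $V_p$ of degree at most $v_p(N/f^2)$. Let $p\mid M$. By Lemma \ref{unit}(2) and Step 2 above, the eigenspaces of $U_p$ on the factor at $p$ are lines. If $p\mid f$, the only eigenvalue is $0$, with eigenvector $Q_p=1$. If $p\nmid f$, the possibilities are listed below. The last three columns give the image of $Q_p$ under the linear map $V_p^j\mapsto\theta_p^{2\min(i,j)-j}$.
\[
\begin{array}{c|c|c|c|c}
a_p&Q_p&i=0&i=1&i\geq2\\\hline
\alpha_p\not\equiv\theta_p&1-V_p/\alpha_p&1-p^{-1}&1-\theta_p/\alpha_p&1-\theta_p/\alpha_p\\
\theta_p&1-V_p/\theta_p&1-\theta_p^{-2}&0&0\\
0\ \ (p^2\mid N)&(1-V_p/\alpha_p)(1-V_p/\theta_p)&(1-p^{-1})(1-\theta_p^{-2})&(\theta_p^{-1}-\theta_p)/\alpha_p&0
\end{array}
\]
One of $X_{\chi_1}$, $X_{\chi_2}$ is non-zero. So for each $p\mid M$ we have $2v_p(f)\leq v_p(N)$, and $a_p$ is one of the eigenvalues above. (For a Dirichlet character this follows from Lemma \ref{xi}.) These conditions are symmetric in $\chi_1$ and $\chi_2$. For both characters we may therefore put
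\[
E_\chi:=\Big(\prod_{p\mid M}Q_p\Big)e_\chi .
\]
The Hecke operators at the primes $p\neq\ell$ act on $E_\chi$ by scalars lifting the $a_p$. By Lemma \ref{unit}(2), the eigenvectors in $L_\chi/\ell$ have the following basis, and vanish in all other cases:
\begin{equation}\label{basis}
\begin{cases}
E_\chi\ \ (n=0),\quad\text{or}\quad(1-V/\alpha_\ell)E_\chi\ \ (n\geq1)&\text{if }\ell\nmid f,\ a_\ell=\chi(\ell),\\
V^jE_\chi\ \ (1\leq j\leq n)&\text{if }\ell\nmid f,\ a_\ell=0,\\
V^jE_\chi\ \ (0\leq j\leq n-2)&\text{if }\ell\mid f,\ a_\ell=0.
\end{cases}
\end{equation}
By Lemma \ref{ord} and the table, the orders of $\sum r_jV^jE_\chi$ at the cusps $a/c$ with $v_\ell(c)=i$ generate the fractional ideal
\begin{equation}\label{ideal}
b_\chi\Big(\sum_jr_j\lambda_\ell(i,j)\Big)\cO .
\end{equation}
If $\ell\nmid f$, the valuation of $\lambda_\ell(i,j)$ is
\[
\mu(i,j):=\max(n-2i,0)+2\min(i,j)-j\geq0 .
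\]
It is zero exactly when $j=0$ and $2i\geq n$, or $j=n$ and $2i\leq n$. If $\ell\mid f$, then $\lambda_\ell(i,j)=0$ unless $i=j+1$, in which case its valuation is $\max(j,n-2-j)$.

\begin{proof}[Proof of Theorem \ref{dim}]
If $\chi\neq1,\omega$, then $L_\chi\subset\cU_N\otimes\cO$ and $b_\chi\in\cO$. In this case Theorem \ref{eig} identifies $X_\chi$ with the space of eigenvectors in $L_\chi/\ell$ whose divisor is $\equiv0$.

(1) Let $\ell$ be odd. The map $X_\chi\to L_\chi/\ell$ is injective. Indeed, by Lemmas \ref{xi} and \ref{wild} a non-zero element of its kernel is a multiple of $\xi_0$, which requires $n\geq2$ and $a_\ell=0$. At most one of $\chi_1,\chi_2$ is unramified at $\ell$. So \eqref{sum} and \eqref{basis} give $\dim\cC_N[\m]\leq1$, and equality holds by non-vanishing.

Let $\ell=2$. Then both characters are non-trivial and unramified at $2$. By \eqref{basis} and \eqref{ideal}, $\dim X_\chi=\delta_\chi$ if $a_2=\chi(2)$ or $(n,a_2)=(1,0)$, and $X_\chi=0$ otherwise. The assertion follows from non-vanishing and $\chi_1(2)\chi_2(2)=1$.

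(2) If $\chi\neq1,\omega$, then \eqref{basis} and \eqref{ideal} give $\dim X_\chi=d(\chi)$ at once. So we may assume that $\ell$ is odd and $\rho_\m=1\oplus\omega$.

\emph{The trivial character.} By Lemma \ref{xi}, a rational point of $\Xi\cap J$ is killed by $2$. Hence $X_1$ is identified with the space of eigenvectors $\sum_{j=1}^nr_jV^jE_1$ which have a lift to $L_1$ of weight $0$ and with divisor $\equiv0$.

The divisor of $V\eta$ is $\ell$-integral, so we may adjust the weight by multiples of $\ell V\eta$. The weight condition is therefore $\prod_pQ_p(1)\cdot\sum r_j\equiv0$. It is non-trivial exactly in case (b).

If $\ell\geq5$, all divisors in $L_1$ are $\ell$-integral, and the divisor condition is $b_1r_n\equiv0$.

Let $\ell=3$. Write $c=3^ic'$ with $3\nmid c'$, and multiply the order at a cusp $a/c$ by $24(M,c'^2)/M$. For $V^jE_1$ the result is $3^{\mu(i,j)}z(c')$, where the numbers $z(c')$ generate $3b_1\cO$. For a general element of $L_1$, Lemma \ref{ord} shows that the result is congruent to $y\,\mathbf 1_{2i\geq n}+y'\,\mathbf 1_{2i\leq n}$, and every pair $(y,y')\in\F^2$ occurs. So the divisor condition is that, for some $y$ and $y'$,
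\[
\tfrac13z(c')\sum_jr_j3^{\mu(i,j)}\equiv y\,\mathbf 1_{2i\geq n}+y'\,\mathbf 1_{2i\leq n}\qquad\text{for all }i,c'.
\]
\begin{itemize}
\item Suppose the product defining $b_1$ is not empty. Then $b_1\in\cO$, and $z(M)=0$ by the table. So $y=y'=0$, and the condition is again $b_1r_n\equiv0$.
\item Otherwise $a_p=1\neq p$ for all $p\mid M$. Then $\delta_1=0$, and $z(c')$ is a non-zero constant modulo $3$. Taking $i=0$ forces $r_n\equiv0$, and we may take $r_n=0$. If $n\geq3$ and $1\leq j<n$, then $\mu(i,j)=1$ exactly when $j=1$ and $2i\geq n$, or $j=n-1$ and $2i\leq n$. So there is no further condition. If $n=2$, then $\mu(i,1)=1$ for $i=0,1,2$, which forces $r_1\equiv0$. This is case (c).
\end{itemize}
Cases (b) and (c) are disjoint, since $J_0(9)=0$. Thus $\dim X_1=d(1)-1$ in these two cases, and $\dim X_1=d(1)$ otherwise.

\emph{The character $\omega$.} By Lemma \ref{wild}, the lattice $L^0:=L_\omega\cap(\cU_N\otimes\cO)$ consists of the $\sum r_mV_me_\omega$ with $\sum r_m\equiv0$. By the same lemma and Theorem \ref{eig}, the map $u\mapsto[u/\ell]$ identifies $X_\omega$ with the space of eigenvectors in $L^0/\ell L^0$ whose divisor is $\equiv0$. The kernel of $L^0/\ell L^0\to L_\omega/\ell$ is spanned by $\ell e_\omega$, which corresponds to $\xi_0$. It is an eigenvector exactly in cases (a) and (b). Note that now $\alpha_p\equiv p$ and $\theta_p\equiv1$.

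Suppose we are not in case (b). Then $a_p\in\{0,1\}$ for some $p\mid M$. Hence $b_\omega\in\cO$, and the $V^jE_\omega$ lie in $L^0$ and are eigenvectors modulo $\ell L^0$. By \eqref{ideal} they contribute $d(\omega)$ to $\dim X_\omega$. In case (a) we must also consider $\ell e_\omega$. If $n\geq3$, its divisor is $\equiv0$, so it contributes $1$. If $n=2$, its order at the cusp $1/(\ell M)$ is a unit while that of $E_\omega$ is zero, so it contributes nothing.

In case (b), $b_\omega$ has valuation $-1$ and $E_\omega\notin L^0$. So $\ell E_\omega$ spans the kernel above, and every eigenvector is represented by some $u=\sum_{j=0}^{n-2}r_jV^jE_\omega$ with $\sum r_j\equiv0$. Since $U_\ell u=\ell\sum_{j\geq1}r_jV^{j-1}E_\omega$, such a $u$ is an eigenvector if and only if $r_0\equiv0$. Its divisor is $\equiv0$ if and only if
\[
v_\ell(r_j)+\max(j,n-2-j)\geq2\qquad\text{for all }j.
\]
For $n=2$ this leaves nothing. For $n=3,4$ it leaves the line spanned by $\ell E_\omega$. For $n\geq5$ it is no restriction, and $\dim X_\omega=n-2$. So $\dim X_\omega-d(\omega)$ is $0$ for $n=2$, is $-2$ for $n=4$, and is $-1$ otherwise. The theorem now follows from \eqref{sum}.
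\end{proof}

\begin{proof}[Proof of Theorem \ref{sqfree}]
By Theorem \ref{dim} we may assume $\ell=2$. All cusps are rational, so $\rho_\m=1\oplus1$ and $\cC_N[\m]\otimes\F=X_1$. Also $a_p=1$ for all $p\mid M$. By \eqref{basis}, the image of $X_1$ in $L_1/2$ lies in a line. If $N$ is even and $a_2=1$, the kernel is zero by Lemma \ref{xi}, and the dimension is $1$.

Assume now that $a_p=p$ for all $p\mid N$. As $N$ is square-free, an even Dirichlet character is trivial on parabolic elements. So by Lemmas \ref{xi} and \ref{rat}, the kernel is spanned by the even quadratic characters modulo $N$ which are trivial on the elements of order $4$.

If some $p\mid M$ is $3$ modulo $4$, there are no such elements, and evenness is one condition. Otherwise all quadratic characters are even, and elements of order $4$ exist. Their lower right entries satisfy $d^2\equiv-1\bmod N$, so that $(\frac dp)=(-1)^{(p-1)/4}$. Hence the kernel has dimension $t$ if every $p\mid M$ is $1$ modulo $8$, and $t-1$ otherwise.

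It remains to show that the image is non-zero exactly when $t\geq2$; for $t=1$, non-vanishing then gives dimension $1$. The line in question is spanned by $V^nE$, where $E=\prod_{p\mid M}(1-V_p)\eta$. By the criterion after \eqref{eta}, an element $\sum r_mV_m\eta\in L_1$ of weight $0$ with $2$-integral divisor has trivial class if and only if
\begin{equation}\label{par}
\sum_{p\mid m}r_m\equiv0\qquad\text{for every }p\mid N.
\end{equation}
If $t=1$, no lift of $V^nE$ satisfies \eqref{par}, so the image is zero.

Let $t\geq2$. Fix $p\mid M$, and put
\[
\Phi=\prod_{p'\mid M}(1-p'),\qquad k=\frac{\Phi}{2(p-1)}\in\Z,\qquad u=E+2k(1-V_p)\eta .
\]
Consider the cusp of $X_0(M)$ of width $w$, and let $s$ be the number of prime divisors of $w$. By Lemma \ref{ord}, the order of $u/2$ there is $\Phi\cdot((-1)^s-w)/48$ modulo $\Z_2$. This lies in $\Z_2$, because $16\mid\Phi\cdot(p'+1)$ for all $p'\mid M$. So $x=[u/2]$ lies in $\cC_M\otimes\Z_2$.

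By \eqref{par} we have $2x=0$. Moreover $U_pu=u$, and for the other primes $p'\mid M$ the element $(U_{p'}-1)u/2=k(p'-V_{p'})(1-V_p)\eta$ satisfies \eqref{par}. Since $U_2V=2$, the point $V^nx$ lies in $\cC_N[\m]$. Its image is $V^nE$.
\end{proof}

\section{Proof of the main theorem}\label{s6}
Let $\Lambda$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$, with uniformizer $\pi$ and residue field $\F$. Then $T_\ell J\otimes\Lambda[1/\ell]$ is a direct sum of representations attached to newforms. These are absolutely irreducible of dimension two, with cyclotomic determinant \cite[Theorem 3.1]{DDT}. Multiplication by $\ell/\pi$ identifies $J[\ell]\otimes\F$ with the $\pi$-torsion of $J[\ell^\infty]\otimes\Lambda$.

\begin{thm}\label{div}
Let $Y$ be an irreducible subrepresentation of $T_\ell J\otimes\Lambda[1/\ell]$, and let $W$ be its image in $J[\ell^\infty]\otimes\Lambda$. If $W[\pi]$ is reducible, then it contains a non-zero element of $\cC_N[\ell]\otimes\F$.
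\end{thm}
\begin{proof}
There is a non-zero $x\in W[\pi]$ spanning a Galois-stable line. By Theorem \ref{eig}, we may assume that $\ell$ is odd and that every such line has character $\omega$. In particular, $W^{G_\Q}=0$. Write $x=[u/\ell]+\xi$ as in that theorem. By Lemma \ref{wild}, it suffices to show that the conductor of $\xi$ divides $\ell^2$.

Let $K=\Q(\mu_\ell)$, and let $\cM_{N,K}\subset\cM_N$ be the saturated subgroup of functions defined over $K$. We identify the $\ell$-torsion of $\cM_{N,K}\otimes\Q/\Z\otimes\cO$ with $\cM_{N,K}\otimes\F$. Then $\kappa$ induces a map from this space to $K^\times\otimes\F=H^1(K,\mu_\ell)\otimes\F$. We evaluate it on the three terms.

First, $\ell\xi=0$ by Lemma \ref{xi}, so $u\in\cM_{N,K}\otimes\cO$. Since $u$ is a combination of Siegel functions with both indices non-zero, $\kappa(u)$ is torsion. Hence the image of $[u/\ell]$ is a multiple of the Kummer class of $\zeta_\ell$.

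Second, a Dirichlet character of order $\ell$ is the character of a function $h$ with coefficients in $K$, by Kummer theory for $X_1(N)\to X_0(N)$ over $K$. The corresponding element of $\cM_{N,K}\otimes\F$ is $h^\ell$. So by \eqref{kappa}, the image of $\xi$ is $-\xi$, viewed as a character of the absolute Galois group of $K$.

Third, we claim that the image of $x$ is zero. Let $P\in J(\Q)$ be the class of $(0)-(\infty)$. Its Kummer class in $H^1(\Q,T_\ell J)$ is torsion, because $P$ is. Write $W=Y/T$ for a lattice $T$. The Weil pairing gives a Galois-equivariant map
\[
T_\ell J\longrightarrow\mathrm{Hom}_\Lambda(T,\Lambda(1))\simeq T,
\]
where the isomorphism comes from $\bigwedge^2T\simeq\Lambda(1)$. The torsion subgroup of $H^1(\Q,T)$ is a quotient of $W^{G_\Q}=0$. So the class of $P$ dies in $H^1(\Q,T)$. In particular, its Weil pairing with $x$ vanishes in $H^1(K,\mu_\ell)\otimes\F$.

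On the other hand, let $[g/\ell]\in J(K)[\ell]$, where $g$ has no zero or pole at $0$ and $\infty$. The pairing of this point with the Kummer class of $P$ is, up to sign, the class of $g(0)/g(\infty)=\kappa(g)$ \cite[Theorem 2.3]{Sc}. This proves the claim.

Therefore the restriction of $\xi$ to $K$ is a multiple of the Kummer class of $\zeta_\ell$. So $\xi$ is trivial over $\Q(\mu_{\ell^2})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A[\m]\neq0$, the space $T_\ell A\otimes\Lambda[1/\ell]$ contains a non-zero common eigenspace for $\T$ whose eigenvalues lift $\T\to\T/\m$. This eigenspace is Galois stable. Let $Y$ be an irreducible subrepresentation of it. Then $W[\pi]$ lies in $A[\m]\otimes\F$ and has semisimplification $\rho_\m$. By Theorem \ref{div}, the spaces $A[\m]\otimes\F$ and $\cC_N[\ell]\otimes\F$ have a non-zero intersection. This intersection is $(A\cap\cC_N)[\m]\otimes\F$.
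\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A[\ell]\otimes\F$ has a constituent of dimension one, then some irreducible summand $Y$ of $T_\ell A\otimes\Lambda[1/\ell]$ has reducible reduction, and Theorem \ref{div} applies. The converse holds because the Galois action on $\cC_N$ is abelian.
\end{proof}

\end{document}
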